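\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Weak Expectations and the Hahn--Banach Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paulsen showed that an operator space $V \subseteq B(\cl H)$ has an injective envelope relative to its weak*-closure, and that $V$ has a weak expectation exactly when this envelope is injective. We give a short proof of both statements. The envelope is obtained directly from Zorn's lemma and the scalar Hahn--Banach theorem, without compactness, averaging or a fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

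Let $V \subseteq B(\cl H)$ be an operator space, with weak*-closure $V^{\dag\dag}$. A {\em weak expectation} for $V$ is a complete contraction $B(\cl H) \to V^{\dag\dag}$ that fixes each element of $V$. For a unital C*-subalgebra $\cl A$ this is the usual notion, since $\cl A^{\dag\dag} = \cl A''$ and the unital complete contractions are the unital completely positive maps.

Blackadar \cite{Bl} characterized the existence of a weak expectation by the presence in $\cl A''$ of a copy of Hamana's injective envelope $I(\cl A)$. Paulsen \cite{Pa} constructed a relative envelope, which lies in $V^{\dag\dag}$ whether or not there is a weak expectation. His main theorem \cite[Theorem~3.2]{Pa} says that a weak expectation exists if and only if the relative envelope is injective, if and only if it equals $I(V)$. Nearly all of the work lies in constructing the envelope \cite[2.4--2.9]{Pa}. This comes down to finding, among the complete contractions of $V^{\dag\dag}$ that fix $V$, a map $E$ such that $E\phi E = E$ for every such map $\phi$.

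The earlier proofs known to us that such an $E$ exists use point-weak* compactness to extract a minimal object, and then need a second tool to reach the identity. Paulsen, following Hamana \cite{Ha}, uses a minimal seminorm and Ces\`aro means. Marrakchi \cite{Ma}, building on an idea of Sinclair, uses Ellis' lemma and the Krein--Milman theorem. The shortest argument we know is in Sinclair's note \cite[Lemmas~4 and~6]{Si}, where the key lemma is credited to Kennedy and traced to \cite{BJM}. It uses the Banach--Alaoglu theorem, a minimal closed left ideal in a compact semigroup, and the Markov--Kakutani theorem.

We instead choose a linear subspace $N$ that is maximal subject to a family of scalar inequalities. The Hahn--Banach theorem gives a map $E$ annihilating $N$. By subadditivity, the range of $1-\phi E$ satisfies the same inequalities. It also contains $N$, so it equals $N$, and $E\phi E = E$ follows. The semigroup proofs are brief too, once the theorems they quote are granted. The saving here is that none of those theorems is needed: we put no topology on the set of maps, iterate no map and take no limit.

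The use of a maximal subspace is due to Kakariadis \cite[Section~2]{Ka}, whose work is the closest to ours. For unital $V$ he realizes $I(V)$ as the quotient of $B(\cl H)$ by a maximal boundary subsystem, and he gets rigidity by testing maximality against elements $\phi(h)-h$. His proof uses Ces\`aro means and the injectivity of the ambient space, and $V^{\dag\dag}$ need not be injective. That the Hahn--Banach theorem can stand in for a fixed point theorem is also an old idea, familiar from invariant means and from Werner's proof \cite{We} of the Markov--Kakutani theorem. Our contribution is the condition on $N$ that combines these two ideas. The results themselves are Paulsen's.

In Section 2 we construct the relative envelope and prove that it is unique. In Section 3 we deduce the theorem on weak expectations.

An operator space $Y$ is {\em injective} if every complete contraction into $Y$ extends completely contractively to any larger operator space. We quote Wittstock's theorem that $B(\cl H)$ is injective \cite[Theorem~8.2]{PaBook}. It follows that the range of a completely contractive projection on $B(\cl H)$ is injective. The {\em injective envelope} $I(V)$ \cite{Ha, Ru} is an injective space containing $V$ whose only completely contractive self-map fixing $V$ is the identity. Any two such spaces are completely isometric via a map fixing $V$, since injectivity gives maps in both directions and their composites must be the identity. The existence of $I(V)$ is the case $W = B(\cl H)$ of Theorem~\ref{exist}.

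\section{Maximal Subspaces and Minimal Projections}

We write composition as juxtaposition, $1$ for the identity map and $\cl R(\phi)$ for the range of $\phi$. The following terms come from \cite{Pa}.

\begin{defn}
Let $V \subseteq W$ be operator spaces. A {\bf $V$-map} is a complete contraction $W \to W$ fixing each element of $V$, and $\cl M$ denotes the set of $V$-maps. A {\bf $V$-projection} is an idempotent $V$-map. A space $Y$ with $V \subseteq Y \subseteq W$ is {\bf $W$-injective} if it is the range of a $V$-projection. It is {\bf $W$-rigid} if each $V$-map carrying $Y$ into $Y$ is the identity on $Y$. A space with both properties is a {\bf copy of $I_W(V)$}, the injective envelope of $V$ relative to $W$.
\end{defn}

Suppose that $W \subseteq B(\cl H)$ is weak*-closed. Then $W$ is the dual of the space $W_*$ of its weak*-continuous functionals. For a linear map $\phi: W \to W$ and an element $u = \sum_k x_k \otimes f_k$ of the algebraic tensor product $W \otimes W_*$, set
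$$[\phi,u] = \re \sum_k f_k(\phi(x_k)), \qquad q(u) = \sup_{\phi \in \cl M}\, [\phi,u].$$
The function $q$ is finite and sublinear, and $q(x \otimes f) \le \|x\|\,\|f\|$. Call a linear subspace $N \subseteq W$, not necessarily closed, {\bf negligible} if $q \ge 0$ on $N \otimes W_*$.

\begin{lemma}\label{key}
Let $V \subseteq W \subseteq B(\cl H)$ with $W$ weak*-closed.
\begin{itemize}
\item[(i)] If $T$ is a $V$-map, then $\cl R(1-T)$ is negligible.
\item[(ii)] If $N$ is negligible, then some $V$-map annihilates $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each element of $\cl R(1-T) \otimes W_*$ has the form $u-u'$, where $u' = (T \otimes 1)u$. For $\phi \in \cl M$ we have $[\phi,u'] = [\phi T,u] \le q(u)$. Hence
$$q(u-u') \ge q(u) - q(u') \ge 0.$$

(ii) By the Hahn--Banach theorem, the zero functional on $N \otimes W_*$ extends to a complex-linear functional $\Lambda$ on $W \otimes W_*$ with $\re \Lambda \le q$. Then $|\Lambda(x \otimes f)| \le \|x\|\,\|f\|$, so the formula $f(E(x)) = \Lambda(x \otimes f)$ defines a linear map $E: W \to W$ annihilating $N$. Since $[E,\cdot\,] \le q$, any inequality $[\phi,u] \le c$ that holds for all $\phi \in \cl M$ holds for $E$. Being a $V$-map is expressed by inequalities of this form, namely
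$$\re f(\phi(v)) \le \re f(v), \qquad \re \sum_{i,j} \langle \phi(x_{ij})\xi_j, \eta_i \rangle \le \|(x_{ij})\|,$$
for all $v \in V$, $f \in W_*$, $n \ge 1$, $(x_{ij}) \in M_n(W)$ and unit vectors $\xi,\eta \in \cl H^n$. Thus $E$ is a $V$-map.
\end{proof}

\begin{thm}\label{exist}
Let $V \subseteq W \subseteq B(\cl H)$ with $W$ weak*-closed. There is a $V$-map $E$ such that
\begin{equation}\label{star}
E\phi E = E \quad \text{for every } \phi \in \cl M. \tag{$*$}
\end{equation}
Any such $E$ is a projection onto a copy of $I_W(V)$.
\end{thm}

\begin{proof}
The zero subspace is negligible. So is the union of a chain of negligible subspaces, because a tensor has finitely many terms. By Zorn's lemma there is a maximal negligible subspace $N$, and by Lemma~\ref{key}(ii) some $V$-map $E$ annihilates it.

Let $\phi \in \cl M$. The map $1-\phi E$ is the identity on $N$, so its range contains $N$. This range is negligible by Lemma~\ref{key}(i), and therefore equals $N$. Thus $E(1-\phi E) = 0$, which is \eqref{star}.

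Taking $\phi = 1$ in \eqref{star} shows that $E$ is a projection. If $\phi \in \cl M$ carries $\cl R(E)$ into itself, then $\phi E = E\phi E = E$, so $\cl R(E)$ is $W$-rigid.
\end{proof}

Paulsen describes the copies of $I_W(V)$ in three equivalent ways and shows that they are all isomorphic \cite[Theorem~2.9]{Pa}. These facts follow formally from \eqref{star}. For $\phi \in \cl M$ let $p_\phi(x) = \|\phi(x)\|$, and order these seminorms pointwise. For $V$-projections, write $P \preceq F$ when $PF = FP = P$.

\begin{prop}\label{equiv}
Let $V \subseteq W$ be operator spaces, and suppose that some $V$-map $E$ satisfies \eqref{star}. For a $V$-map $F$ the following are equivalent:
\begin{itemize}
\item[(i)] $p_F$ is minimal in $\{p_\phi : \phi \in \cl M\}$,
\item[(ii)] $F$ is a projection onto a copy of $I_W(V)$,
\item[(iii)] $F$ is a $V$-projection that is minimal for $\preceq$,
\item[(iv)] $F\phi F = F$ for every $\phi \in \cl M$.
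\end{itemize}
Moreover, given two copies of $I_W(V)$, there are $V$-maps that restrict to mutually inverse complete isometries between them.
\end{prop}

\begin{proof}
The map $G = FEF$ satisfies \eqref{star}, because $G\phi G = FE(F\phi F)EF = G$. So to obtain (iv) from any of the other conditions, it suffices to show that $F = G$. Under (i), the inequality $p_{EF} \le p_F$ is an equality, so $EF(1-EF) = 0$ gives $F(1-EF) = 0$. Under (ii), $FE$ carries $\cl R(F)$ into itself and so is the identity there. Under (iii), we need only note that $G \preceq F$.

Conversely, assume (iv). The last paragraph of the previous proof gives (ii). If $P \preceq F$, then $P = FPF = F$, which gives (iii). If $p_\phi \le p_F$, then $\phi(1-F) = 0$, so $F = F\phi F = F\phi$ and $p_F \le p_\phi$. This gives (i).

Finally, $V$-projections $F_1, F_2$ onto two copies satisfy $F_1F_2F_1 = F_1$ and $F_2F_1F_2 = F_2$. They therefore restrict to mutually inverse complete contractions between the copies.
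\end{proof}

\begin{remark}
Section 3 needs only weak*-closed $W$, but \cite[Theorem~2.9]{Pa} is stated for any {\em admissible} $W$, where minimal seminorms exist by hypothesis. Proposition~\ref{equiv} covers this case too, because minimality of $p_E$ implies \eqref{star} in every operator space.

Indeed, $p_{\psi E} \le p_E$ for each $\psi \in \cl M$, so every $V$-map is isometric on $\cl R(E)$. Fix $x \in W$ and put $d(\phi) = \|(E - E\phi E)(x)\| \le 2\|x\|$ for $\phi \in \cl M$. The $V$-map $\psi = (1+E\phi)/2$ satisfies
$$2\psi(E - E\phi E) = E - E(\phi E\phi)E,$$
so $d(\phi E\phi) = 2d(\phi)$. Since $d$ is bounded, it vanishes. This doubling device is borrowed from V\"ais\"al\"a's proof \cite{Va} of the Mazur--Ulam theorem.
\end{remark}

\section{Weak Expectations and the Relative Envelope}

By Theorem~\ref{exist} and Proposition~\ref{equiv}, the envelope $I_{V^{\dag\dag}}(V)$ always exists, is unique, and agrees with the one defined in \cite{Pa}. We can now prove the main theorem.

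\begin{thm}[Paulsen]
For an operator space $V \subseteq B(\cl H)$, the following are equivalent:
\begin{itemize}
\item[(i)] there is a weak expectation for $V$,
\item[(ii)] there is a complete isometry of $I_{V^{\dag\dag}}(V)$ onto $I(V)$ fixing $V$,
\item[(iii)] $I_{V^{\dag\dag}}(V)$ is an injective operator space.
\end{itemize}
\end{thm}

\begin{proof}
Put $W = V^{\dag\dag}$, and let $E$ be a $V$-projection of $W$ onto a copy $Y$ of $I_W(V)$.

Assume (i), and let $\Phi: B(\cl H) \to W$ be a weak expectation. The restriction of $E\Phi$ to $W$ is a $V$-map with range in $Y$, so by $W$-rigidity it is the identity on $Y$. Thus $E\Phi$ is a completely contractive projection of $B(\cl H)$ onto $Y$, and (iii) holds.

Assume (iii). If $\psi: Y \to Y$ is a complete contraction fixing $V$, then $\psi E$ is a $V$-map with range in $Y$, so $\psi$ is the identity. Hence the injective space $Y$ is an injective envelope of $V$, and (ii) holds.

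Assume (ii). Then $Y$ is injective, so the inclusion $V \to Y$ extends to a complete contraction $B(\cl H) \to Y \subseteq W$. This is a weak expectation.
\end{proof}

In particular, a unital C*-subalgebra $\cl A \subseteq B(\cl H)$ has a weak expectation precisely when $I_{\cl A''}(\cl A)$ is injective. In that case every copy of $I_{\cl A''}(\cl A)$ is a copy of $I(\cl A)$ inside $\cl A''$, as in Blackadar's criterion.

\end{document}
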